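# Sharp bounds for the order of vanishing at infinity of Drinfeld quasi-modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a non-zero Drinfeld quasi-modular form of weight $w$ and depth $l\ge1$ vanishes at infinity to order at most $l(w-l)$. This settles a conjecture of Bosser and Pellarin, with the optimal constant, for every $q$. For $q\ge4$ we prove the stronger bound $((q-1)l+2)(w-l)/(q+1)$ and determine all cases of equality, which occur in arbitrarily large depth. For $q\ge3$ we also show that all the Hankel-type forms of Bosser and Pellarin are irreducible and extremal.

## 1. Introduction

Let $A=\mathbb F_q[\theta]$ and $K=\mathbb F_q(\theta)$, and let $C$ be the completion of an algebraic closure of $\mathbb F_q((1/\theta))$. The algebra of Drinfeld quasi-modular forms for $\mathrm{GL}_2(A)$ is the polynomial ring $C[E,g,h]$. Its generators have weights $2,q-1,q+1$ and types $1,0,1$ modulo $q-1$. It embeds in $C[[u]]$, where $u$ is the usual parameter at infinity, and we write $\nu(f)$ for the order of $f$ in $u$.

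By a *form* we mean an isobaric polynomial in $E,g,h$, not necessarily of a single type. Its *depth* is its degree in $E$, which is at most half its weight. A non-zero form of a given type is *extremal* if its order is maximal among the non-zero forms of the same weight and type and of no greater depth.

### Previous results

Let $f\neq0$ be a quasi-modular form of weight $w$ and depth $l\ge1$. Pellarin [P] proved that
$$\nu(f)\le 16q^3(2q+3)^2\,lw\qquad\text{if}\quad w\ge 4l\big(2q(q+2)(2q+3)l+3(q^2+1)\big)^{3/2}.$$
For $l\le q^2$, Bosser and Pellarin proved $\nu(f)\le(q^3+1)(w-l)$ in [BP1, Theorem 1.4]. The best general bound that I know of is [BP2, Theorem 1.2]:
$$\nu(f)\le 252\,q(q^2-1)\;l(w-l)\max\{1,\log_q(w-l)\}.$$
Conjecture 1.1 of [BP2] states that $\nu(f)\le c(q)\,l(w-l)$ for some constant $c(q)$. The authors add that $c(q)=1$ is plausible.

In the other direction, put $\lambda_k=(q^k-1)/(q-1)$. For $j\ge0$ and $k\ge1$, Bosser and Pellarin [BP3] constructed forms $E_{j,k}$ of weight $\lambda_k(q^j+1)$ and depth at most $\lambda_k$. We recall their definition in §6. By [BP3, Theorem 1(2)],
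$$\nu(E_{j,k})=q^j\,\frac{q^{2k}-1}{q^2-1}.\tag{1}$$
These forms were known to be extremal for $k=1$, and for $k=2$ when $q\ge3$.

### New results

**Theorem A.** *For every $q$, a non-zero form $f$ of weight $w$ and depth $l\ge1$ satisfies*
$$\nu(f)\le l(w-l).$$
*Equality holds if and only if $f$ is a scalar multiple of some $E_{j,1}$.*

**Theorem B.** *For $q\ge4$, a non-zero form $f$ of weight $w$ and depth $l\ge1$ satisfies*
$$\nu(f)\le\frac{(q-1)l+2}{q+1}\,(w-l).$$
*Equality holds if and only if $f$ is a scalar multiple of some $E_{j,k}$.*

Both theorems start from the following estimate.

**Theorem C.** *For every $q$ and every $d\ge1$, a non-zero form $f$ of weight $w\le q^d$ and depth at most $l$ satisfies*
$$(q+1)\,\nu(f)\le w+l(q^d-1).$$

**Theorem D.** *For $q\ge3$, $j\ge0$ and $k\ge1$, the form $E_{j,k}$ is irreducible, extremal, and of depth exactly $\lambda_k$.*

Theorem A also removes the restriction on the weight from the main theorem of [P], which bounds $\nu(f)$ by a multiple of a dimension. Indeed, let $D$ be the dimension of the space of forms of depth at most $l$ with the weight and type of $f$. Counting monomials gives $D\ge\max\{1,(l+1)(\frac{w-l}{q^2-1}-1)\}$. Considering separately $w-l\ge2(q^2-1)$ and $w-l<2(q^2-1)$, we get $\nu(f)\le4(q^2-1)^2D$.

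Theorems B and D are false for $q=2$. In that case there are seven monomials of weight $6$, so some non-zero form of weight $6$ has order at least $6$, whereas $\nu(E_{0,2})=5$. I do not know whether Theorem B holds for $q=3$.

### Method

We reduce modulo a prime of $A$ of degree $d$. The series $E$ then becomes modular, but the relation expressing this has weight $q^d+1$, so it cannot divide a form of smaller weight.

The congruences we use are due to Gekeler [G] and Vincent [V]. They are analogues of the congruences $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$ in the theory of Serre and Swinnerton-Dyer. Craig [Cr] has used the latter, for many primes at once, to bound orders of classical quasi-modular forms. The comparison with an auxiliary form of high order in Lemmas 2 and 7 follows the resultant method of [BP1].

## 2. Preliminaries

We have $g\in1+u^{q-1}A[[u^{q-1}]]$, while $E$ and $-h$ lie in $u+u^qA[[u^{q-1}]]$; see [G]. Put $[i]=\theta^{q^i}-\theta$ and $L_k=[1]\cdots[k]$, with $L_0=1$.

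Define $g_k,h_k\in A[g,h]$ by $g_0=1$, $g_1=g$, $h_0=0$, $h_1=h$ and the common recurrence
$$y_k=g^{q^{k-1}}y_{k-1}+[k-1]\,h^{(q-1)q^{k-2}}y_{k-2}\qquad(k\ge2).\tag{2}$$
Their weights are $q^k-1$ and $q^k+1$ respectively. Induction gives $g_k\equiv g^{\lambda_k}$ and $h_k\equiv0$ modulo $h$, and
$$g_kh_{k+1}-h_kg_{k+1}=(-1)^kL_kh^{q^k}.\tag{3}$$

Put $X_k=g_kE+h_k$. For monic $c\in A$, let $u_c=u(cz)\in u^{q^{\deg c}}A[[u]]$. Then
$$X_k=(-1)^kL_k\,e_k,\qquad e_k:=\sum_{c\text{ monic}}c\,u_c^{q^k}=u^{q^k}+\cdots\in A[[u]].\tag{4}$$
For $k=0$ this is Gekeler's expansion of $E$ [G, (8.2)]. For $k\ge1$, we have by [BP1, §2.1]
$$X_k=\tilde\pi^{-1}\frac{dg_k}{dz},\qquad g_k=(-1)^{k+1}\tilde\pi^{1-q^k}L_k\sum_{(c,c')\in A^2\setminus\{0\}}(cz+c')^{1-q^k},$$
where $\tilde\pi$ is the Carlitz period. Differentiating and using $\sum_{c'\in A}(z+c')^{-1}=\tilde\pi u(z)$ gives (4).

Finally, $g_d\equiv1\pmod{\mathfrak p}$ in $A[[u]]$ for every prime $\mathfrak p$ of degree $d$ [G, §6].

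## 3. Reduction modulo a prime

Fix $d\ge1$ and a prime $\mathfrak p$ of $A$ of degree $d$. Put $Q=q^d$, $\mathcal O=A_{(\mathfrak p)}$ and $\mathbb F=A/\mathfrak p$. Then $\mathfrak p$ divides $[d]$, while $[1],\dots,[d-1]$ are units of $\mathcal O$.

A polynomial in $\mathbb F[E,g,h]$ has an expansion in $\mathbb F[[u]]$, and $\nu$ denotes the order of that expansion. A non-zero polynomial may now have zero expansion. Divisibility and identities refer to polynomials unless we say "as series". We use three facts.

* **(F1)** If $P\ne0$ is isobaric in $\mathbb F[g,h]$ or $C[g,h]$, then $\nu(P)$ is the exponent of the largest power of $h$ dividing $P$. Indeed, its monomials involve distinct powers of $h$. In particular, $(q+1)\nu(P)$ is at most the weight of $P$.
* **(F2)** For $1\le k\le d$, the polynomial $g_k$ is coprime in $\mathbb F[g,h]$ to each of $h$, $h_k$ and $g_{k-1}$. This follows from $g_k\equiv g^{\lambda_k}\pmod h$ and from (3) with index $k-1$.
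* **(F3)** Over $\mathbb F$ we have $\nu(X_k)=q^k$ for $k<d$. As series, $X_d=0$, $g_d=1$ and $e_d=E^Q$. The last equality follows from (4), because $c^Q\equiv c\pmod{\mathfrak p}$.

Write $a=g_d$ and $b=h_d$ in $\mathbb F[g,h]$. For a form $F$ over $\mathbb F$ of weight $w$ and depth at most $m$, put
$$F^{[m]}=a^mF(-b/a,g,h)\in\mathbb F[g,h].$$
This polynomial is isobaric of weight $w+m(Q-1)$. By (F3), it has the same expansion as $F$. By (F2) and Gauss's lemma, it is zero if and only if $X_d=aE+b$ divides $F$. So (F1) gives the following lemma.

**Lemma 1.** *Let $F$ be a form over $\mathbb F$ of weight $w$ and depth at most $l$, not divisible by $X_d$. Then $(q+1)\nu(F)\le w+l(Q-1)$.*

**Proof of Theorem C.** Put $N=\nu(f)$. On forms of weight $w$ and depth at most $l$, the condition $\nu\ge N$ is a homogeneous linear system over $K$. It has a non-zero solution over $C$, hence one over $K$.

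Scale this solution so that it lies in $\mathcal O[E,g,h]$ and has non-zero reduction $F\in\mathbb F[E,g,h]$. Then $\nu(F)\ge N$. Since $X_d$ has weight $Q+1>w$, it does not divide $F$, and Lemma 1 applies. ∎

Taking $d$ minimal already gives $\nu(f)\le lw\le2l(w-l)$ in depth $l\ge1$, which proves the conjecture. The optimal constant requires a closer study of weights slightly above a power of $q$.

## 4. Weights between $Q$ and $2Q$

Keep the notation of §3.

**Lemma 2.** *Let $\rho\in\{1,Q\}$ and $0\le k\le d$. Let $S=P_1+P_2E^\rho$ be a form over $\mathbb F$ of weight $W<\rho(q^{k+1}+1)$, where $P_1,P_2\in\mathbb F[g,h]$ and $P_2\ne0$. Then at least one of the following holds:*

(i) $(q+1)\nu(S)\le W+\rho(q^k-1)$;

(ii) $g_k^\rho$ *divides* $P_2$, *and* $S=(P_2/g_k^\rho)X_k^\rho$.

*If $W<\rho(q^k+1)$, then* (i) *holds.*

*Proof.* Since $\rho$ is a power of the characteristic,
$$R:=g_k^\rho P_1-h_k^\rho P_2=g_k^\rho S-P_2X_k^\rho.$$
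If $R=0$, then (ii) holds by (F2), and comparing weights gives $W\ge\rho(q^k+1)$. If $R\ne0$, then (F1) gives
$$(q+1)\nu(R)\le W+\rho(q^k-1)<(q+1)\rho q^k.$$
Hence $\nu(R)<\nu(X_k^\rho)$, so $\nu(S)=\nu(R)$ and (i) holds. ∎

From now on, $f$ is a non-zero form over $C$ of weight $w$ and depth $l\ge1$. We write
$$N=\nu(f),\qquad \mu=w-l\ \ (\text{so }\mu\ge l),\qquad v=w-Q-1.$$

**Lemma 3.** *Suppose that $Q<w\le2Q$ and $(q+1)N>\mu+lQ$. Then there are forms $G,F$ over $\mathbb F$, of weights $w,v$ and depths at most $l,l-1$, with the following property. For every $m\ge l$ we have $F^{[m-1]}\neq0$, and*
$$S_m:=G^{[m]}+F^{[m-1]}E^Q$$
*is a form of weight $w+m(Q-1)$ with $\nu(S_m)\ge N$.*

*Proof.* Let $V$ be the $\mathcal O$-module of forms in $\mathcal O[E,g,h]$ of weight $w$ and depth at most $l$. Let $V'$ be the corresponding module for weight $v$ and depth at most $l-1$. Multiplication by $X_d$ maps $V'$ to $V$ and is injective modulo $\mathfrak p$. Hence $V=U\oplus X_dV'$ for some submodule $U$.

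As in §3, some non-zero element of $V\otimes K$ has order at least $N$. By (4), after scaling we can write it as
$$\tilde G+e_d\tilde F,\qquad\tilde G\in U,\quad\tilde F\in V',$$
where the reductions $G,F$ of $\tilde G,\tilde F$ are not both zero. Since $e_d\in A[[u]]$, we may reduce the expansion. By (F3) we get $\nu(G+E^QF)\ge N$.

Suppose that $F=0$. Then $G$ is a non-zero element of $U/\mathfrak pU$, so it is not divisible by $X_d$. Lemma 1 then contradicts the hypothesis on $N$.

Thus $F\ne0$. Its weight is less than $Q+1$, so $X_d\nmid F$ and $F^{[m-1]}\ne0$. Both terms of $S_m$ have weight $w+m(Q-1)$, and $S_m=G+E^QF$ as series. ∎

Suppose in particular that $\mu<Q<w$. Then $l<Q$, $w<2Q$, $0\le v\le l-2$, and
$$l\mu=Q(v+1)+(Q-l)(Q-\mu).\tag{5}$$
When Lemma 3 applies, $F$ has depth at most $t:=\lfloor v/2\rfloor$. Put $F_1=F^{[t]}\neq0$ and let $H$ be its weight. Then
$$F^{[m-1]}=a^{m-1-t}F_1,\qquad H=v+t(Q-1)\le\tfrac12v(Q+1).\tag{6}$$

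**Proposition 4.**

(a) *If $Q<w\le2Q$ and $l<q^k$ with $k\le d$, then $(q+1)N\le\mu+Q(l+q^k-1)$.*

(b) *If $\mu<Q<w$, then*
$$(q+1)N<Q(l+Q/q)\qquad\text{or}\qquad N\le Q+\tfrac12v(Q+1).$$

*Proof.* Both statements are clear if $(q+1)N\le\mu+lQ$. Otherwise, we apply Lemma 2 with $\rho=Q$ to $S_l$, whose weight is $W=\mu+lQ$.

(a) Here $W<2Q+(q^k-1)Q=Q(q^k+1)$, so (i) holds. This is the stated bound.

(b) Here $W<Q(Q+1)$, so we may take $k=d-1$. Case (i) gives the first inequality, since $\mu<Q$.

In case (ii), $N\le\nu(F_1)+Q^2/q$. Moreover, $g_{d-1}^Q$ divides $F_1$, by (6) and (F2). The coprime polynomial $h^{\nu(F_1)}$ also divides $F_1$, so
$$Q(Q/q-1)+(q+1)\nu(F_1)\le H.$$
Hence $N\le Q+H$, and (6) gives the second inequality. ∎

## 5. Proof of Theorem A

Choose $d\ge0$ such that $Q=q^d$ satisfies $Q<w\le qQ$. Theorem C, with $d+1$ in place of $d$, gives
$$(q+1)N\le\mu+qlQ.\tag{7}$$

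If $Q\le\mu$, then $(q+1)N\le(ql+1)\mu\le(q+1)l\mu$. The equality $N=l\mu$ forces $l=1$ and $\mu=Q$. In that case $f-ce_d$ has order greater than $Q$ for some scalar $c$, so it is zero by Theorem C. Conversely, $e_d=E_{d,1}$ attains equality by (4).

It remains to prove that $N<l\mu$ when $\mu<Q<w$. In this range $d\ge1$ and $l\ge2$. Substituting $Q\le\mu+l-1$ in (7) gives
$$(q+1)N\le(q+1)l\mu-(l-1)(\mu-ql).$$
So we may also assume that $l\le\mu\le ql$.

### 5.1. The case $q\ge3$

Apply Proposition 4(b). Its second inequality gives $N\le Q(v+1)<l\mu$, by (5). Its first inequality gives, with $x=\mu/l\in[1,q]$,
$$(q+1)N<w(l+w/q)=l^2(x+1)(x+1+q)/q.$$
It therefore suffices to show that $(x+1)(x+1+q)\le q(q+1)x$. By convexity we need only check $x=1$ and $x=q$. There the inequality reads $2(q+2)\le q(q+1)$ and $2q+1\le q^2$, and both hold for $q\ge3$.

### 5.2. The case $q=2$

Now $g,E,h$ have weights $1,2,3$. Put $n=Q/2$. Since $n<\mu<2n$, we have $d\ge2$. If $3N\le\mu+lQ$, then $N<l\mu$, because $Q<2\mu$. So we may use Lemma 3 and the notation (6).

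**Case $l\le n$.** Since $\mu+lQ<Q(n+1)$, Lemma 2 applies to $S_l$ with $\rho=Q$ and $k=d-2$.

In case (i),
$$3N<2ln+n^2=3l(2n-l)-(n-l)(3l-n)<3l\mu,$$
because $3l\ge w>2n$ and $\mu>2n-l$.

In case (ii), $N\le\nu(F_1)+n^2$, and $g_{d-2}^Q$ divides $a^{l-1-t}F_1$. By (2) and (F2), the only possible common irreducible factor of $a$ and $g_{d-2}$ is $g$. Reducing (2) modulo $g^2$ shows inductively that $g^2\nmid a$. Hence $g_{d-2}^Q$ divides $g^{l-1-t}F_1$, and comparing weights gives
$$n^2-Q+3\nu(F_1)\le l-1-t+H.$$
Thus $N<Q+l+H\le Q(v+1)+l$. This is at most $l\mu$ by (5), since $Q-l\ge l$.

For the remaining case we need one more lemma.

**Lemma 5.** *Let $q=2$. Let $\psi\ne0$ and $\varphi$ be isobaric elements of $\mathbb F[g,h]$ of weights $s\le Q-2$ and $s+Q+3$ respectively. Then $\nu(\varphi+\psi aE^2)\le n+s+1$.*

*Proof.* By (3), $g_{d-1}b=h_{d-1}a+ch^n$ with $c\in\mathbb F^\times$. As series, $aE=b$, and therefore
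$$g_{d-1}(\varphi+\psi aE^2)=T+ch^n\psi E,\qquad T:=g_{d-1}\varphi+h_{d-1}b\psi.$$
We may assume that this series has order at least $n$. Then $T=h^nT'$ by (F1), and the order equals $n+\nu(T'+c\psi E)$.

The form $T'+c\psi E$ has weight $s+2$. Choose $k$ with $2^{k-1}<s+2\le2^k$, so that $1\le k\le d$. Lemma 2 with $\rho=1$ gives $3\nu(T'+c\psi E)\le s+1+2^k\le3(s+1)$. ∎

**Case $l>n$.** Write $l=n+\alpha$ and $\mu=n+\beta$. Then $1\le\alpha\le\beta<n$ and $\alpha+\beta=v+1$. Hence $\alpha\le t+1$, and we may take $m=n+1+t$ in Lemma 3. This gives
$$S_m=P+F_1(aE^2)^n,$$
where $P=G^{[m]}$ has weight $H+n(Q+3)$.

Sort the monomials of $P$ and $F_1$ by the residue $j$ modulo $n$ of their exponent of $h$. The exponent of $g$ is then congruent to $H-3j$ modulo $n$; let $i_j\in[0,n-1]$ be its residue. Since $\mathbb F$ is perfect and $n$ is a power of $2$, we can write
$$P=\sum_{j=0}^{n-1}g^{i_j}h^j\varphi_j^n,\qquad F_1=\sum_{j=0}^{n-1}g^{i_j}h^j\psi_j^n,$$
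with isobaric $\varphi_j,\psi_j\in\mathbb F[g,h]$. Thus
$$S_m=\sum_{j=0}^{n-1}g^{i_j}h^j(\varphi_j+\psi_jaE^2)^n.$$
The order of the $j$-th summand is either infinite or congruent to $j$ modulo $n$. So $\nu(S_m)$ is the minimum of these orders.

Choose $j$ with $\psi_j\ne0$. Its weight $s$ satisfies $ns=H-i_j-3j$, and $\varphi_j$ has weight $s+Q+3$. By (6), $s\le v(Q+1)/Q<v+1$, so $s\le v\le Q-3$. Lemma 5 and (6) now give
$$N\le j+n(n+s+1)\le n^2+n+H\le n^2+n(v+1)+v/2.$$
On the other hand, $l\mu=n^2+n(v+1)+\alpha\beta$, and $\alpha\beta\ge\alpha+\beta-1=v\ge1$. Hence $N<l\mu$. This completes the proof of Theorem A. ∎

## 6. The Hankel-type forms

We recall the definition from [BP3, §1]. With $\Delta=-h^{q-1}$, formulas (2) and (4) give, for $i\ge2$,
$$[i]\,e_i+g^{q^{i-1}}e_{i-1}+\Delta^{q^{i-2}}e_{i-2}=0.$$
Use this recurrence to define $e_i$ for all $i\in\mathbb Z$, in the perfect closure of $K(E,g,h)$. For $i\ge1$, the element $e_{-i}^{q^i}$ is a cusp form of weight $q^i+1$ and type $1$ [BP3, §1]. In particular, it lies in $hK[g,h]$. Up to a non-zero scalar,
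$$E_{j,k}=\det\big(e_{j+s-r}^{\,q^r}\big)_{0\le r,s<k}.$$

The $(r,s)$ entry has weight $q^{j+s}+q^r$, type $1$ and depth at most $q^r$. So $E_{j,k}$ has weight $w_{j,k}=\lambda_k(q^j+1)$, type $k$ and depth at most $\lambda_k$. Formula (1) can be written as
$$(q+1)\nu(E_{j,k})=\lambda_kq^j(q^k+1)=w_{j,k}+\lambda_k(q^{j+k}-1).\tag{8}$$

**Lemma 6.** *The form $E_{j,k}$ has depth exactly $\lambda_k$ and is not divisible by $h$.*

*Proof.* Substitute $h=0$ and $g=1$ in the polynomial entries. By (4), the $(r,s)$ entry becomes $c_{rs}E^{q^r}$, where
$$c_{rs}=\prod_{i=r+1}^{j+s}(\theta^{q^r}-\theta^{q^i})^{-1}\ \text{ if }j+s\ge r,\qquad c_{rs}=0\ \text{ otherwise}.$$
The determinant becomes $\det(c_{rs})E^{\lambda_k}$, so it suffices to show that $\det(c_{rs})\ne0$.

Multiply row $r$ by the non-zero element $\prod_{i=r+1}^{j+k-1}(\theta^{q^r}-\theta^{q^i})$. In both cases, $c_{rs}$ becomes $p_s(\theta^{q^r})$, where
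$$p_s(T)=\prod_{i=j+s+1}^{j+k-1}(T-\theta^{q^i})$$
is monic of degree $k-1-s$. Up to sign, the new determinant is the Vandermonde determinant of the distinct elements $\theta,\theta^q,\dots,\theta^{q^{k-1}}$. ∎

The introduction of the arXiv version of [BP3] remarks, without proof, that the depth is less than $\lambda_k$ when $k>2$. Lemma 6 corrects that remark, which plays no role in (1).

**Lemma 7.** *If $f$ is coprime to $E_{j,k}$ and $\mu+q^jl\le q^{j+k}$, then $(q+1)N\le\lambda_k(\mu+q^jl)$.*

*Proof.* The resultant $R=\operatorname{Res}_E(f,E_{j,k})\in C[g,h]$ is non-zero. It is isobaric of weight
$$l\,w_{j,k}+\lambda_kw-2l\lambda_k=\lambda_k(\mu+q^jl).$$
By (F1) and (8), $\nu(R)<\nu(E_{j,k})$. Since $R$ lies in the ideal $(f,E_{j,k})$, it follows that $N\le\nu(R)$. Now apply (F1). ∎

**Proof of Theorem D.** Put $Q=q^{j+k}$. Since $q\ge3$,
$$w_{j,k}<Q\,\frac{1+q^{-j}}{q-1}\le Q.\tag{9}$$
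By (8), $E_{j,k}$ attains equality in Theorem C with $d=j+k$, so it is extremal. Its depth is given by Lemma 6. It remains to prove irreducibility.

Factors of a form are forms, and weight, depth and order are additive in products. So every irreducible factor $P$ of $E_{j,k}$ also attains equality in Theorem C. Writing $w_P,l_P$ for its weight and depth, we have
$$(q+1)\nu(P)=w_P+l_P(Q-1).\tag{10}$$
If $l_P=0$, then $P$ is a scalar multiple of $h$ by (F1), contrary to Lemma 6. So $l_P\ge1$.

Suppose first that $j\ge1$. By (10) and Theorem C with $d=j+k-1$, every irreducible factor has weight greater than $Q/q$. But (9) gives $w_{j,k}<2Q/q$. Hence $E_{j,k}$ is irreducible.

Now let $j=0$. Since $E_{0,1}=E$, we may assume $k\ge2$. The weight of $E_{0,k}$ is twice its depth, so the same holds for each of its factors. If $E_{0,k}$ is reducible, it has an irreducible factor $P$ with $l_P\le\lambda_k/2$, and then $(q+1)l_P\le q^k$.

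This $P$ is coprime to the irreducible form $E_{1,k-1}$, whose weight is $q+1$ times its depth. Lemma 7, applied to $P$ and $E_{1,k-1}$, gives
$$(q+1)\nu(P)\le\lambda_{k-1}(q+1)l_P<q^kl_P.$$
This contradicts (10), which says that $(q+1)\nu(P)=(q^k+1)l_P$. ∎

## 7. Proof of Theorem B

Put $B(l,\mu)=((q-1)l+2)\mu$. By (8) and Lemma 6, the forms $E_{j,k}$ satisfy $(q+1)N=B(l,\mu)$. We must show that $(q+1)N<B(l,\mu)$ for every form that is not a scalar multiple of one of them.

It suffices to do this for irreducible forms. Indeed, a factor of depth $0$ and weight $\mu_i$ satisfies $(q+1)\nu\le B(0,\mu_i)$ by (F1). If $f$ has at least two irreducible factors, with parameters $(l_i,\mu_i)$, then all $\mu_i>0$ and some $l_i<l$. Hence $\sum_iB(l_i,\mu_i)<B(l,\mu)$.

So let $f$ be irreducible and not a scalar multiple of any $E_{j,k}$. By Theorem D, it is coprime to all of them. Choose $d\ge0$ with $Q=q^d<w\le qQ$, and put $x=\mu/(qQ)$.

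If $x\ge1/(q-1)$, then (7) gives $(q+1)N\le\mu+(q-1)l\mu<B(l,\mu)$. Since $\mu\ge w/2$, we may therefore assume that
$$\frac1{2q}<x<\frac1{q-1}.$$
Let $k$ be the least integer such that $y:=l/q^k\le1-x$. Then $1\le k\le d+1$, because $l\ge1$ and $w\le qQ$. By minimality, $y>(1-x)/q$.

With $j=d+1-k$ we have $\mu+q^jl=qQ(x+y)\le q^{j+k}$. Lemma 7 gives
$$(q+1)N<\frac{q^k\cdot qQ\,(x+y)}{q-1}=\frac{l\mu}{q-1}\Big(\frac1x+\frac1y\Big).$$
So we are done if
$$\frac1x+\frac1y\le(q-1)^2.\tag{11}$$

### 7.1. The case $q\ge5$

The left side of (11) is less than the convex function $1/x+q/(1-x)$. At $x=1/(2q)$ and $x=1/(q-1)$, this function takes the values
$$3q+\frac q{2q-1}\qquad\text{and}\qquad 2q+\frac2{q-2}.$$
Both are less than $3q+1\le(q-1)^2$, so (11) holds.

### 7.2. The case $q=4$

Here $1/8<x<1/3$. We may assume that (11) fails, that is, $y<x/(9x-1)$.

**Suppose that $x\ge1/5$.** Then $y<1/4$, so $l<4^{k-1}$. In particular, $1\le k-1\le d$. Also,
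$$w\le4Q(x+y)<\frac{36x^2}{9x-1}\,Q\le2Q,$$
where the last inequality is equivalent to $(3x-1)(6x-1)\le0$.

Apply Proposition 4(a) with $k-1$ in place of $k$. Since $l>(1-x)4^{k-1}$, it gives
$$5N<\mu+Ql\Big(1+\frac1{1-x}\Big)\le\mu+12xQl=\mu+3l\mu<B(l,\mu).$$
The second inequality holds at $x=1/5$ and $x=1/3$, hence between them by convexity.

**Suppose that $x<1/5$.** Then $\mu<4Q/5$, so $\mu<Q<w$ and $d\ge1$. Put $\xi=l/Q$, so that $\xi>1/5$ and $\mu/Q\ge\max\{\xi,1-\xi\}$.

We have $\xi+\frac14\le3\xi(1-\xi)$ for $\frac16\le\xi\le\frac12$, and $\xi+\frac14\le3\xi^2$ for $\xi\ge\frac12$. So if the first inequality of Proposition 4(b) holds, then
$$5N<Q^2\big(\xi+\tfrac14\big)\le3l\mu<B(l,\mu).$$

If the second inequality of Proposition 4(b) holds, then (5) gives
$$B(l,\mu)-5N\ge\tfrac12v(Q-5)+\big(3(Q-l)-2\big)(Q-\mu).$$
The second term on the right is at least $1$. The first is non-negative if $Q\ge16$. If $Q=4$, then $w\le2\mu\le6$ and $v\le1$, so the first term is at least $-\frac12$. In all cases $5N<B(l,\mu)$, which completes the proof of Theorem B. ∎
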